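\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\HC}{\mathit{HC}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\PHC}{\mathit{PHC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hd}{\mathrm{hd}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmm}{Theorem}

\title[Two-dimensional towers of groups]{Periodic cyclic homology of two-dimensional towers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burghelea's conjecture predicts that, for a group with a finite classifying space, elements of infinite order contribute nothing to the periodic cyclic homology of the group algebra. We show that for pro-groups of finite cohomological dimension this vanishing fails completely. The periodic cyclic homology of any countable group is the contribution of elements of infinite order in a torsion-free pro-group of cohomological dimension at most two, and two is optimal. For discrete groups we prove the conjecture of Engel and Marcinkowski that finite asymptotic dimension forces finite rational homological dimension, provided the homological dimension is finite at a single prime. Burghelea's conjecture for discrete groups is not settled here.
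\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and aim}
The construction of B\"ohm and \c Stefan \cite{BS} attaches a duplicial object to a distributive law and a pair of coefficients. Kowalzig, Kr\"ahmer and Slevin \cite{KKS} explain how the cyclic homology of algebras and of Hopf algebras \cite{CM} arises in this way from adjunctions. One would like to know which coefficients lead to a nonzero periodic theory.

For the Hopf algebra $\Q G$ of a group this is a classical problem. Each conjugacy class of $G$ provides coefficients, and together they compute the cyclic homology of the algebra $\Q G$. Burghelea \cite{Bur} conjectured that classes of infinite order contribute nothing to the periodic theory when $G$ has a finite classifying space.

Some hypothesis is needed. Burghelea gave a countable counterexample to the unrestricted statement, and there are finitely generated ones \cite{DH} and ones of type $F_\infty$ \cite{EM}. All of these have infinite dimension. Vanishing is known for many finite-dimensional groups \cite{Eck,Ji,Emm,EM}, in particular for all groups of rational cohomological dimension at most two \cite{Eck}. The best known consequence of the conjecture, the Bass trace conjecture, has recently been announced for all groups \cite{OAI}.

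Our aim is to test whether finite dimension can by itself explain the vanishing. We do so for inverse systems, which have been part of periodic cyclic homology since the work of Cuntz and Quillen \cite{CQ}.

\subsection{Towers of dimension two}
We say that a group homomorphism has \emph{dimension at most $d$} if the map of classifying spaces factors, up to homotopy, through a CW complex of dimension $d$; see \cite{DD} for this and related notions. Such a homomorphism is zero on homology and cohomology in degrees above $d$, for every module over the target. A tower of such homomorphisms is thus a pro-group of cohomological dimension at most $d$.

\begin{thmm}
For every countable group $G$ there are surjections
\[
 G\longleftarrow\Gamma_1\longleftarrow\Gamma_2\longleftarrow\cdots
\]
of dimension at most two, with all $\Gamma_i$ countable and torsion-free, and compatible sets $C_i$ of nontrivial conjugacy classes of $\Gamma_i$, such that the summand of $\HP_*(\Q\Gamma_i)$ supported on $C_i$ maps isomorphically onto $\HP_*(\Q G)$ for every $i$.
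\end{thmm}

Theorem~\ref{main} gives a more precise version. The trivial group $G$ already yields a two-dimensional pro-group with a central element of infinite order whose periodic cyclic homology is nonzero. So Eckmann's theorem in dimension two has no analogue for pro-groups. In dimension one, vanishing does hold (Proposition~\ref{dimone}).

The proof rests on two known results. One is Goodwillie's theorem \cite{Goo} that the rational periodic equivariant homology of a free loop space depends only on the fundamental group. The other is the theorem of Kan and Thurston \cite{KT}, from which Burghelea's own counterexample also comes. What we add is to apply them alternately, across the adjunction between spaces and spaces with a circle action.

\subsection{Discrete groups}
The theorem falls short of deciding Burghelea's conjecture. The groups $\Gamma_i$ are not claimed to be finitely presented, and a discrete example would need the arrows to point the other way. Section~\ref{chains} makes this precise: an infinite direct system with the same properties would give a discrete group of homological dimension at most two for which vanishing fails. We obtain such systems of every finite length, consisting of groups with finite classifying spaces, but not an infinite one.

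Section~\ref{asdim} contains a positive result. As one half of an approach to Burghelea's conjecture, Engel and Marcinkowski conjectured that a group of finite asymptotic dimension has finite rational homological dimension \cite[Conjecture~A]{EM}. Theorem~\ref{oneprime} proves this, with the sharp bound, for all countable groups that have finite homological dimension over $\F_p$ for at least one prime $p$. No finiteness of type is assumed.

\section{Coefficients}\label{coeff}
Groups and CW complexes are countable. Homology has rational coefficients unless others are shown.

\subsection{Conjugacy classes}
Let $C$ be a set of conjugacy classes of $G$. The span of their elements, with the conjugation action and the coaction $x\mapsto x\otimes x$, is a stable anti-Yetter-Drinfel'd module over $\Q G$. The associated cyclic object (see \cite[Section~5.6]{KKS}) is the summand of the standard cyclic module of $\Q G$ spanned by the tuples $(x_0,\dots,x_n)$ whose product lies in a member of $C$.

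We write $\HC_*(G;C)$ and $\HP_*(G;C)$ for its cyclic and periodic cyclic homology, and put
\[
 \PHC_n(G;C):=\varprojlim_m\HC_{n+2m}(G;C),
\]
the limit being taken along Connes' operator $S$. There is a natural exact sequence
\begin{equation}\label{milnor}
 0\to{\varprojlim_m}^1\,\HC_{n+1+2m}(G;C)\to\HP_n(G;C)\to\PHC_n(G;C)\to0.
\end{equation}
The conjecture of Burghelea asserts that $\PHC_*(G;c)=0$ for each class $c$ of infinite order.

\subsection{The free loop space adjunction}
Let $\T$ be the circle group and $\Lambda X$ the space of maps $\T\to X$. The functor $\Lambda$ is right adjoint to the forgetful functor from $\T$-spaces to spaces. The counit $\ev\colon\Lambda X\to X$ is evaluation at $1$, and the unit $\eta\colon P\to\Lambda P$ sends a point to its parametrised orbit.

For connected $X$, the components $\Lambda_cX$ of $\Lambda X$ are indexed by the conjugacy classes $c$ of $\pi_1X$. The image of $\pi_1\Lambda_cX$ under $\ev$ is the centraliser of an element of $c$. If $X$ is aspherical, then so is $\Lambda_cX$, and $\ev$ is injective on $\pi_1$.

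The Borel construction $P_{h\T}:=E\T\times_\T P$ of a $\T$-space carries a circle bundle. We denote its Euler class by $e$, and cap product with $e$ again by $S$. By \cite[Section~V.1]{Goo}, there is a natural isomorphism
\begin{equation}\label{loops}
 \HC_n(G;c)\cong H_n\big((\Lambda_cBG)_{h\T}\big)
\end{equation}
that is compatible with $S$.

\subsection{Central pairs}
\begin{defn}
A \emph{central pair} $(Z,g)$ is a group with a central element of infinite order. Its \emph{reduction} is $N:=Z/\langle g\rangle$. A \emph{morphism} of central pairs is a homomorphism preserving the chosen elements.
\end{defn}

Let $P\to K$ be a principal circle bundle over an aspherical complex. Then $P$ is aspherical, and $Z=\pi_1P$, together with the class $g$ of a fibre, is a central pair with reduction $\pi_1K$. Every central pair arises in this way.

Since $g$ is central, $\ev\colon\Lambda_gP\to P$ is a weak equivalence. Hence so is its equivariant section $\eta$, and
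\begin{equation}\label{unit}
 K\simeq P_{h\T}\xrightarrow{\ \eta\ }(\Lambda_gP)_{h\T}
\end{equation}
is a weak equivalence preserving Euler classes. With (\ref{loops}) this recovers Burghelea's formula $\HC_n(Z;g)\cong H_n(N)$.

\section{Lowering the dimension}

\subsection{A uniform version of Goodwillie's theorem}
We use the following result from \cite[Sections~IV.2 and~V.1]{Goo}. For a connected space $X$, the cyclic homology of the chain algebra $C_*(\Omega X;\Q)$ is naturally $H_*((\Lambda X)_{h\T})$, compatibly with $S$, and a $2$-connected map of spaces induces an isomorphism on the periodic cyclic homology of these algebras.

Call a pair $(X',X)$ of connected CW complexes \emph{admissible} if $X'$ is obtained from $X$ by attaching cells of dimension at least three. For such a pair put
\[
 R_n(X',X):=H_n\big((\Lambda X')_{h\T},(\Lambda X)_{h\T}\big).
\]
This is the direct sum of groups $R_n(X',X;c)$ over the conjugacy classes of the common fundamental group, and $S$ respects the decomposition.

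\begin{lem}\label{uniform}
There is a function $k\colon\mathbb N\to\mathbb N$ such that
\[
 S^{k(n)}\colon R_{n+2k(n)}(X',X)\longrightarrow R_n(X',X)
\]
is zero for every $n$ and every admissible pair.
\end{lem}

\begin{proof}
Fix a pair first. Its relative periodic cyclic homology vanishes by Goodwillie's theorem. The relative version of (\ref{milnor}) shows that both $\varprojlim$ and $\varprojlim^1$ vanish on each tower $(R_{n+2m})_m$.

The groups in this tower are countable, because $\Lambda X$ and $\Lambda X'$ have the homotopy type of countable CW complexes \cite{Mil}. A tower of countable groups with trivial $\varprojlim^1$ satisfies the Mittag-Leffler condition \cite{Gra}. The stable images then form a tower of surjections with limit zero, so they are zero. Thus some power of $S$ with target $R_n$ vanishes.

Now suppose that for some $n$ no exponent works for all pairs. For each $j$ choose an admissible pair $(X_j',X_j)$ on which $S^j$ with target $R_n$ is nonzero. The wedge of these pairs is admissible and has each of them as a retract. So no exponent works for the wedge, contradicting the first part of the proof.
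\end{proof}

\subsection{The construction}
We need the Kan-Thurston theorem in the following form \cite{KT,Mau}. For a connected countable simplicial complex $Y$ there is an aspherical complex $K$ with a map $t\colon K\to Y$ that is an isomorphism on homology and surjective on $\pi_1$. If $Y$ is finite, $K$ can be taken finite. In general, $K$ can be taken to be an increasing union of finite aspherical complexes. Then $\pi_1K$ is a direct limit of torsion-free groups, and hence torsion-free.

\begin{prop}\label{step}
Let $c$ be a conjugacy class of a group $G$, let $X$ be a presentation complex of $G$, and let $X'\supset X$ be a model of $BG$ obtained by attaching cells of dimension at least three. There are a central pair $(Z,g)$ with torsion-free reduction and a homomorphism $\pi\colon Z\to G$ such that:
\begin{enumerate}
\item $\pi(g)$ lies in $c$, and $\pi(Z)$ is its centraliser;
\item $B\pi$ factors up to homotopy through $X$;
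\item there is a long exact sequence, compatible with $S$,
\[
 \cdots\to\HC_n(Z;g)\xrightarrow{\pi_*}\HC_n(G;c)\to R_n(X',X;c)\to\HC_{n-1}(Z;g)\to\cdots
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $Y:=(\Lambda_cX)_{h\T}$. This has the homotopy type of a connected countable simplicial complex, so we may choose a Kan-Thurston map $t\colon K\to Y$. Let $P\to K$ be the pullback of the circle bundle $E\T\times\Lambda_cX\to Y$, and let $(Z,g)$ be the corresponding central pair. Its reduction $\pi_1K$ is torsion-free.

By construction there is an equivariant map $u\colon P\to\Lambda_cX$. Let
\[
 f:=\ev\circ u\colon P\longrightarrow X
\]
be its adjoint, and let $\pi$ be the map induced by $f$ on fundamental groups. Since $P$ is aspherical, $B\pi$ is the composite $P\to X\subset X'$. This proves (2).

The restriction of $f$ to the orbit of a point $p\in P$ is the loop $u(p)$, so $\pi(g)\in c$. The map $t$ is surjective on $\pi_1$ and is covered by a map of circle bundles, so $u$ is surjective on $\pi_1$ as well. Hence $\pi(Z)$ is the image of $\pi_1\Lambda_cX$, which is the centraliser of $\pi(g)$. This proves (1).

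For (3), the adjunction gives $u=\Lambda f\circ\eta$. On Borel constructions we obtain
\[
 K\xrightarrow{\ \simeq\ }(\Lambda_gP)_{h\T}\xrightarrow{\ \Lambda f\ }Y\longrightarrow(\Lambda_cX')_{h\T},
\]
where the first arrow is (\ref{unit}) and the composite of the first two is $t$. The middle arrow is therefore an isomorphism on homology, and it preserves Euler classes. By (\ref{loops}), the composite of the last two arrows induces $\pi_*$. The required sequence is now that of the pair $((\Lambda_cX')_{h\T},Y)$.
\end{proof}

The class $c$ is allowed to have finite order, or to be trivial. The element $g$ has infinite order in every case.

\section{Towers}

\subsection{The main theorem}
\begin{thm}\label{main}
Let $G$ be a countable group and $C$ its set of conjugacy classes. There are countable torsion-free groups $\Gamma_i$ for $i\ge1$, surjections
\[
 G=\Gamma_0\longleftarrow\Gamma_1\longleftarrow\Gamma_2\longleftarrow\cdots,
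\]
and, for each $i\geq1$, pairwise nonconjugate elements $g_{i,c}\in\Gamma_i$ of infinite order indexed by $c\in C$, with the following properties.
\begin{enumerate}
\item Each $\Gamma_{i+1}\to\Gamma_i$ has dimension at most two.
\item The element $g_{i+1,c}$ maps to $g_{i,c}$, and $g_{1,c}$ maps into $c$.
\item The quotient of the centraliser of $g_{i,c}$ by $\langle g_{i,c}\rangle$ is torsion-free.
\item For $D\subseteq C$, let $D_i$ be the set of classes of the $g_{i,c}$ with $c\in D$. Then for all $i\ge1$ the induced maps
\[
 \HP_*(\Gamma_i;D_i)\to\HP_*(G;D),\qquad
 \PHC_*(\Gamma_i;D_i)\to\PHC_*(G;D)
\]
are isomorphisms.
\end{enumerate}
If $G$ is trivial, then the single element $g_i$ is central in $\Gamma_i$.
\end{thm}

\begin{proof}
For each $c\in C$, apply Proposition~\ref{step} to $(G,c)$, always with the same presentation complex. This gives a central pair $(Z_{1,c},g_{1,c})$ mapping to $G$. Having obtained $(Z_{i,c},g_{i,c})$, apply the proposition to the group $Z_{i,c}$ and the class $\{g_{i,c}\}$. This gives a central pair $(Z_{i+1,c},g_{i+1,c})$ and a morphism to $(Z_{i,c},g_{i,c})$. The morphism is surjective by part (1) of the proposition.

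Let $\Gamma_i$ be the free product of the $Z_{i,c}$ over $c\in C$. It is countable. It is torsion-free because each $Z_{i,c}$ is an extension of a torsion-free group by $\Z$. The maps $\Gamma_{i+1}\to\Gamma_i$ are surjective for $i\ge1$. So is $\Gamma_1\to G$, since the factor indexed by the trivial class already maps onto $G$.

The map $B\Gamma_1\to BG$ factors through the chosen presentation complex. For $i\ge1$, the map $B\Gamma_{i+1}\to B\Gamma_i$ factors through the wedge of the presentation complexes of the $Z_{i,c}$. This proves (1), and (2) holds by construction.

In a free product, nontrivial elements of different factors are not conjugate, and the centraliser of such an element lies in its factor. Hence the centraliser of $g_{i,c}$ is $Z_{i,c}$, which proves (3). By (\ref{loops}) it also gives
\[
 \HC_*(\Gamma_i;D_i)=\bigoplus_{c\in D}\HC_*(Z_{i,c};g_{i,c}).
\]

To prove (4), put $D_0:=D$ and consider one step $\HC_*(\Gamma_{i+1};D_{i+1})\to\HC_*(\Gamma_i;D_i)$. Summing the sequences of Proposition~\ref{step}(3) over $c\in D$ places this map in a long exact sequence. Its third terms are direct sums of groups of the form $R_n(X',X;-)$. The exponent in Lemma~\ref{uniform} does not depend on the pair, so the towers formed by these direct sums are pro-zero.

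The kernel and cokernel of our map of towers are therefore pro-zero, and the map induces isomorphisms on $\varprojlim$ and $\varprojlim^1$. By (\ref{milnor}) it induces isomorphisms on $\PHC_*$ and $\HP_*$. Composing $i$ steps proves (4).

Finally, if $G$ is trivial there is only one free factor, so $g_i$ is central.
\end{proof}

\begin{cor}\label{central}
There is a tower $(Z_i,g_i)$ of central pairs with torsion-free reductions and surjective morphisms such that:
\begin{enumerate}
\item for $n>2$ and every $Z_i$-module $V$, the maps
\[
 H_n(Z_{i+1};V)\to H_n(Z_i;V),\qquad H^n(Z_i;V)\to H^n(Z_{i+1};V)
\]
are zero;
\item $\varprojlim_i\PHC_0(Z_i;g_i)\cong\Q$, and no power of the rational Euler class vanishes on any of the reductions.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to the trivial group. Part (1) follows from the factorisation through a $2$-complex. The generator of $\HP_0(\Q)=\Q$ lifts compatibly to every stage. At stage $i$ it gives classes $z_m\in H_{2m}(Z_i/\langle g_i\rangle)$ with $S^mz_m=1$, that is, with $\langle e^m,z_m\rangle=1$.
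\end{proof}

Hochschild (co)homology of a group algebra is group (co)homology with coefficients in the adjoint module. So the pro-algebra $(\Q Z_i)_i$ also has Hochschild dimension at most two.

\subsection{Dimension one}
The number two in Theorem~\ref{main} cannot be lowered.

\begin{prop}\label{dimone}
Let $\pi\colon G'\to G$ have dimension at most one, and let $g'\in G'$ be such that $g=\pi(g')$ has infinite order. Then $\PHC_*(G';g')\to\PHC_*(G;g)$ is zero.
\end{prop}

\begin{proof}
The homomorphism factors through a free group $F$, in which the image $x$ of $g'$ is nontrivial. The centraliser of $x$ is infinite cyclic, so its quotient by $\langle x\rangle$ is finite. By (\ref{loops}) and (\ref{unit}), $\HC_n(F;x)$ is the rational homology of that finite group, and vanishes for $n>0$. Hence $\PHC_*(F;x)=0$.
\end{proof}

\subsection{Direct systems}\label{chains}
We now explain what separates Corollary~\ref{central} from a discrete example.

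\begin{prop}\label{direct}
Suppose that $(Z_0,g_0)\to(Z_1,g_1)\to\cdots$ is an infinite sequence of morphisms of dimension at most two, and that the rational Euler class is nonzero on the reduction of $Z_0$. Then the direct limit $(Z,g)$ is a central pair with $\hd_\Z Z\le2$ and $\PHC_0(Z;g)\ne0$.
\end{prop}

\begin{proof}
The element $g$ is central of infinite order, since this holds at every stage. Homology commutes with direct limits, so $H_n(Z;V)=0$ for $n>2$ and all $V$.

Let $N$ be the reduction of $Z$. Its Euler class pulls back to that of the reduction of $Z_0$, so $H_2(N)\ne0$. The Gysin sequence
\[
 H_{n+2}(N)\xrightarrow{S}H_n(N)\to H_{n+1}(Z)
\]
shows that $S$ is onto for $n\ge2$. A nonzero class in $H_2(N)$ thus extends to a nonzero element of $\PHC_0(Z;g)$.
\end{proof}

Sequences of any finite length do exist, even under Burghelea's finiteness hypothesis.

\begin{thm}\label{finite}
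For all $m,r\ge1$ there are morphisms of central pairs
\[
 (Z_0,g_0)\to(Z_1,g_1)\to\dots\to(Z_r,g_r),
\]
each factoring through a finite $2$-complex, such that all $Z_i$ and their reductions $N_i$ have finite classifying spaces and $e^m\ne0$ in $H^{2m}(N_0;\Q)$.
\end{thm}

\begin{proof}
Put $m_0:=m$ and $m_{i+1}:=m_i+k(2m_i)$, with $k$ as in Lemma~\ref{uniform}. We construct $Z_i$ by descending induction, so that $e^{m_i}\ne0$ on $N_i$. To start, let $N_r=\Z^{2m_r}$ with the standard symplectic class as Euler class.

Suppose $Z_{i+1}$ is given. Choose $z\in H_{2m_{i+1}}(N_{i+1})$ with $S^{m_{i+1}}z\ne0$. Let $X$ be a finite presentation complex of $Z_{i+1}$, extended to an admissible pair $(X',X)$ with $X'$ aspherical, and put $Y:=(\Lambda_{g_{i+1}}X)_{h\T}$.

By Lemma~\ref{uniform}, the class $S^{k(2m_i)}z$ maps to zero in $R_{2m_i}(X',X)$. It therefore lifts to a class $y\in H_{2m_i}(Y)$, and $S^{m_i}y\ne0$.

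Choose a finite connected subcomplex $Y_0$ of a simplicial model of $Y$ that carries $y$, and a finite Kan-Thurston complex $K\to Y_0$. Pull the circle bundle back to $P\to K$. As in Proposition~\ref{step}, the adjoint $P\to X$ defines a morphism from the central pair $Z_i:=\pi_1P$ to $Z_{i+1}$ which factors through $X$. Both $K$ and $P$ are compact aspherical complexes, and $e^{m_i}\ne0$ on $K$.
\end{proof}

In this proof $Z_0$ depends on $r$. This is why it does not produce the infinite sequence required in Proposition~\ref{direct}.

\section{Asymptotic dimension}\label{asdim}
Equip a countable group $G$ with a proper left-invariant metric. It has \emph{asymptotic dimension at most $d$} if, for every $\rho$, it has a partition into uniformly bounded sets such that each subset of diameter at most $\rho$ meets at most $d+1$ of them.

\subsection{Bounded functions}
Let $A$ be the $G$-module of bounded functions $G\to\Z$. Its use for bounding homological dimensions goes back at least to Cornick and Kropholler \cite{CK}. The next lemma is close to results in \cite{Dra,BDGW}, and we include a proof of the form we need.

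\begin{lem}\label{bounded}
If $G$ has asymptotic dimension at most $d$, then $H_n(G;A\otimes V)=0$ for $n>d$ and every $\Q G$-module $V$.
\end{lem}

\begin{proof}
The module $A\otimes V$ consists of the functions $\phi\colon G\to V$ with finite image, and the action is $(\gamma\phi)(x)=\gamma\phi(\gamma^{-1}x)$. Send a homogeneous bar chain $(y_0,\dots,y_n)\otimes\phi$ to the locally finite chain
\[
 \sum_{x\in G}\big(x\phi(x^{-1})\big)\,(xy_0,\dots,xy_n).
\]
This identifies the bar complex with the complex of $V$-valued chains $a$ on $G$ satisfying two conditions: $a$ is supported on tuples of bounded diameter, and the elements $x_0^{-1}a(x_0,\dots,x_n)$ form a finite subset of $V$.

Let $q\colon G\to G$ be any map at bounded distance from the identity. The operator $q_*$ and the usual prism homotopy between $q_*$ and the identity preserve both conditions. Indeed, the fibres of $q$ are uniformly finite, and the elements $x^{-1}q(x)$ lie in a finite set.

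The antisymmetrisation operator $\mathrm{Alt}$ also preserves both conditions. So does a homotopy from $\mathrm{Alt}$ to the identity, which by acyclic models can be chosen to send each tuple to a universal rational combination of tuples formed from its entries.

Now let $a$ be an $n$-cycle supported on tuples of diameter at most $\rho$. Take a partition for this $\rho$, and let $q$ send each part to one of its points. If $n>d$, every tuple in $q_*a$ has a repeated entry. Thus $a$ is homologous to $\mathrm{Alt}\,q_*a=0$.
\end{proof}

\subsection{One prime suffices}
\begin{thm}\label{oneprime}
Let $G$ be a countable group of asymptotic dimension at most $d$. If $\hd_{\F_p}G<\infty$ for some prime $p$, then $\hd_\Q G\le d$.
\end{thm}

\begin{proof}
Let $\bar A$ be the quotient of $A$ by the constant functions. It is torsion-free, so the sequences
\[
 0\to\bar A^{\otimes i}\to A\otimes\bar A^{\otimes i}\to\bar A^{\otimes(i+1)}\to0
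\]
are exact. Fix $j>\hd_{\F_p}G$ and put $W:=\bar A^{\otimes j}$. Splicing the sequences for $0\le i<j$ gives a class $\varphi\in\mathrm{Ext}^j_{\Z G}(W,\Z)$. For any module $V$, it induces the iterated connecting map
\[
 \partial_V\colon H_{n+j}(G;W\otimes V)\longrightarrow H_n(G;V).
\]
If $V$ is a $\Q G$-module and $n>d$, then each of the $j$ connecting maps is onto by Lemma~\ref{bounded}. Hence $\partial_V$ is onto, and it suffices to show that the rationalisation $\varphi_\Q$ is zero.

The module $W$ is torsion-free and $H_j(G;W/pW)=0$, so multiplication by $p$ is surjective on $H_j(G;W)$. Consequently
\[
 \partial_\Z\colon H_j(G;W)\longrightarrow H_0(G;\Z)=\Z
\]
is zero, because its image is a $p$-divisible subgroup of $\Z$. Under the isomorphism
\[
 \mathrm{Ext}^j_{\Q G}(W\otimes\Q,\Q)\cong\mathrm{Hom}\big(H_j(G;W\otimes\Q),\Q\big),
\]
the class $\varphi_\Q$ corresponds, up to sign, to $\partial_\Z\otimes\Q$. Thus $\varphi_\Q=0$.

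Tensoring over $\Q$ with $V$ is exact, so $\partial_V=0$ for every $\Q G$-module $V$. We conclude that $H_n(G;V)=0$ for $n>d$.
\end{proof}

The bound is attained by $\Z^d$. The theorem shows that a counterexample to \cite[Conjecture~A]{EM} would have infinite homological dimension over $\F_p$ for every prime $p$.

\end{document}
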